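\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ass}{General Assumptions}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{{$p\mspace{1mu}$}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\setm}{\setminus}
\newcommand{\bdy}{\partial}
\newcommand{\Cp}{C_p}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nploc}{N^{1,p}_{\mathrm{loc}}}
\newcommand{\Lipc}{\operatorname{Lip}_c}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ut}{\tilde{u}}
\newcommand{\imp}{\ensuremath{\Rightarrow}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{A short variational proof of the characterization of\\
compact removable sets for bounded \p-harmonic\\
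and quasiharmonic functions on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\textbf{Abstract}.
Bj\"orn and Bj\"orn recently determined which compact sets of positive
capacity are removable for bounded \p-harmonic and quasiharmonic functions,
in proper connected metric spaces with a locally doubling measure and a local
\p-Poincar\'e inequality. We give a short proof of their theorem in its full
generality. Both necessity and sufficiency are derived from one energy
estimate. The proof does not use Perron solutions, the Kellogg property, Green
functions, the strong maximum principle or the removability of sets of zero
capacity.}

\section{Introduction}

This note is about removable singularities of positive capacity. Let $\Om$ be
an open set in a metric measure space $X$ and let $K\subsetneq\Om$ be compact.
The set $K$ is called \emph{removable for bounded $Q$-quasiharmonic functions}
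in $\Om\setm K$ when each such function is the restriction of a bounded
$Q$-quasiharmonic function in $\Om$. The case $Q=1$ is that of \p-harmonic
functions, see Section~\ref{sect-prelim} for the definitions.

The following variant of Example~1.1 in Bj\"orn--Bj\"orn~\cite{BB} already
shows the idea of our proof.

\begin{example}\label{ex}
Let $X=\Om=[0,\infty)$ and $K=\{0\}$. With the Lebesgue measure, \p-harmonic
functions in $(0,\infty)$ are affine. The bounded ones are thus constant and
$K$ is removable. With the measure $e^{(p-1)x}\,dx$, the bounded function
$u(x)=e^{-x}$ is \p-harmonic in $(0,\infty)$. Its continuous extension lies in
the Sobolev space on $X$, and adding the test function $-u$ reduces its energy
to zero. So the extension is not quasiharmonic and $K$ is not removable.
\end{example}

Our purpose is to give a simpler proof of the main theorem in~\cite{BB}.

\begin{thm}[{Bj\"orn--Bj\"orn~\cite[Theorem~1.3]{BB}}]\label{thm-main}
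Let $1<p<\infty$ and $Q\ge1$, and let $X$ be a proper connected metric space
whose measure $\mu$ is locally doubling and supports a local \p-Poincar\'e
inequality. Consider $G=\Om\setm K$, where $\Om\subset X$ is open,
$K\subsetneq\Om$ is compact and $\Cp(K)>0$. Each of the following statements
implies the other three.
\begin{enumerate}
\item[\textup{(a)}] The set $K$ is removable for bounded $Q$-quasiharmonic
functions in $G$.
\item[\textup{(b)}] Each bounded $Q$-quasiharmonic function in $G$ extends to
a function which is quasiharmonic in $\Om$, with some constant.
\item[\textup{(c)}] The only bounded $Q$-quasiharmonic functions in $G$ are
the constants. \textup(This forces $G$ to be connected.\textup)
\item[\textup{(d)}] The following three conditions are satisfied\/\textup:
\begin{enumerate}
\item[\textup{(i)}] $X$ is bounded or \p-parabolic,
\item[\textup{(ii)}] $\Cp(\bdy G\setm\{x_0\})=0$ for some $x_0\in\bdy K$,
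\item[\textup{(iii)}] each bounded $Q$-quasiharmonic function in $G$ has a
limit at this point~$x_0$.
\end{enumerate}
\end{enumerate}
\end{thm}

The two substantial implications are (b)\imp(d) and (d)\imp(c). In~\cite{BB},
the first is obtained from Perron solutions, the Kellogg property in unbounded
sets (Bj\"orn--Hansevi~\cite{BH}), the strong maximum principle
(Kinnunen--Shanmugalingam~\cite{KiSh}), and the existence and boundedness of
global Green functions (Bj\"orn--Bj\"orn~\cite{BBglobal}). The second combines
the removability of sets of zero capacity (Bj\"orn~\cite{ABremove}) with a
topological lemma and a Liouville type lemma. For $\R^n$ with a \p-admissible
weight, the removable sets had been described earlier by Bj\"orn~\cite{ABRn}.

Here both implications come from Lemma~\ref{lem-Liouville}. It says, roughly,
that a quasiharmonic function is constant if it can be turned into a test
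function at an arbitrarily small cost in energy. For (d)\imp(c), we apply it to
the given function. For (b)\imp(d), we apply it to the extension of an energy
minimizer, as in Example~\ref{ex}. With suitable boundary data the minimizer
then takes only finitely many values, in $X$ or near a chosen point, and
(i) and~(ii) follow because Sobolev functions cannot jump. The only result we
quote about \p-harmonic functions is the interior continuity of minimizers.

Several ingredients have a history. The test function in
Lemma~\ref{lem-Liouville} is adapted from the proof of \cite[Lemma~6.3]{BB},
where it serves for sufficiency only. Our choices of boundary data are like
those in~\cite[Sections~5 and~7]{BB}. The direct method is classical, see
Shanmugalingam~\cite{Sh-harm} and Gol'dshtein--Troyanov~\cite{GT} for metric
spaces, and our minimizer with data $1$ on $K$ plays the role of the capacitary
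potential in~\cite{BBglobal}. Detecting parabolicity by approximating the
constant $1$ in energy is familiar from the theory of Royden algebras, cf.\
Lucia--Puls~\cite{LP}.

Section~\ref{sect-prelim} contains the definitions and lists the facts that we
quote. The two key lemmas are proved in Sections~\ref{sect-Liouville}
and~\ref{sect-Dir}, and Theorem~\ref{thm-main} is deduced from them in
Section~\ref{sect-proof}.

\section{Notation and preliminaries}\label{sect-prelim}

\begin{ass}
From now on, $1<p<\infty$ and $X$ is a proper connected metric space with a
complete Borel measure $\mu$ which is positive and finite on balls. The measure
is locally doubling and supports a local \p-Poincar\'e inequality. The letter
$U$ stands for a nonempty open subset of $X$.
\end{ass}

Our definitions agree with those in~\cite{BB}. We write $\|\cdot\|$ for the
norm in $L^p(X)$, $u_+=\max\{u,0\}$, and $\Lipc(U)$ for the Lipschitz functions
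on $X$ with compact support in $U$.

A measurable $g\ge0$ is a \emph{\p-weak upper gradient} of an everywhere
defined function $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for all nonconstant
compact rectifiable curves $\gamma$ outside a family of zero \p-modulus, where
$x$ and $y$ are the endpoints of $\gamma$. The \emph{Newtonian space} $\Np(X)$
consists of those $u\in L^p(X)$ which have such a $g\in L^p(X)$. There is then
an a.e.\ smallest one, $g_u$, and $\|u\|_{\Np(X)}^p=\|u\|^p+\|g_u\|^p$. The
corresponding local space on $U$ is $\Nploc(U)$, while $\Np_0(U)$ consists of
the functions in $\Np(X)$ vanishing outside $U$. We identify these with their
restrictions to $U$. The \emph{capacity} $\Cp(E)$ is the infimum of
$\|u\|_{\Np(X)}^p$ over all $u$ with $u\ge1$ on $E$, and \emph{q.e.}\ means
outside a set of zero capacity.

The local assumptions on $\mu$ mean that for each $x\in X$ there are $r,C>0$
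and $\lambda\ge1$ such that every ball $B\subset B(x,r)$ satisfies
$\mu(2B)\le C\mu(B)$ and
\begin{equation}\label{eq-PI}
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu
\le Cr_B\biggl(\frac1{\mu(\lambda B)}\int_{\lambda B}g^p\,d\mu\biggr)^{1/p}
\end{equation}
whenever $g$ is a \p-weak upper gradient of an integrable $u$ in $\lambda B$.
Here $r_B$ is the radius of $B$ and $u_B$ is the mean of $u$ over $B$.

\begin{deff}
We call $u\in\Nploc(U)$ a \emph{$Q$-quasiminimizer} in $U$ if
\begin{equation}\label{eq-qmin}
\int_{\phi\ne0}g_u^p\,d\mu\le Q\int_{\phi\ne0}g_{u+\phi}^p\,d\mu
\quad\text{whenever }\phi\in\Np_0(U).
\end{equation}
If $u$ is also real-valued and continuous, it is \emph{$Q$-quasiharmonic}, and
for $Q=1$ \emph{\p-harmonic}.
\end{deff}

An unbounded $X$ is \emph{\p-parabolic} if
\begin{equation}\label{eq-par}
\inf\{\|g_\eta\|:\eta\in\Lipc(X),\ \eta\ge1\text{ on }E\}=0
\quad\text{for every compact }E\subset X.
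\end{equation}
A bounded $X$ is compact and satisfies \eqref{eq-par} with $\eta\equiv1$. Thus
(i) in Theorem~\ref{thm-main} is the same as~\eqref{eq-par}.

We use the following basic rules freely, see
Bj\"orn--Bj\"orn~\cite[Chapters~1 and~2]{BBbook}. The Newtonian spaces above
are vector lattices, and $g_{au+bv}\le|a|g_u+|b|g_v$ a.e. Moreover, $g_u=g_v$
a.e.\ on $\{u=v\}$, and $g_u$ is unchanged by restriction to open sets. A
function in $\Nploc(U)$ which vanishes outside a compact subset of $U$ belongs
to $\Np_0(U)$. The capacity is countably subadditive and dominates $\mu$.
Functions in $\Nploc(U)$ which agree a.e.\ agree q.e., and changes on sets of
zero capacity affect neither $g_u$ nor membership in $\Np$ or $\Nploc$.

Beyond this, we quote four standard results.
\begin{enumerate}
\item[(F1)] (Fuglede's lemma \cite[Lemma~2.1]{BBbook}) If $0\le g_j\to g$ in
$L^p(X)$, then there is a subsequence such that
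$\int_\gamma g_j\,ds\to\int_\gamma g\,ds$ for \p-almost every curve $\gamma$.
\item[(F2)] (\cite[Proposition~5.27]{BBbook}) A set of zero capacity is
contained in open sets of arbitrarily small capacity.
\item[(F3)] (\cite[Theorem~1.4]{BBsemilocal}) $\Lipc(X)$ is dense in $\Np(X)$.
\item[(F4)] (\cite{KiSh} and \cite[Section~10]{BBsemilocal}) A
$1$-quasiminimizer in $U$ becomes \p-harmonic after a change on a subset of $U$
of zero capacity.
\end{enumerate}

The Poincar\'e inequality will be applied in the following familiar form.

\begin{lem}\label{lem-PI}
Let $w_j\in\Nploc(U)$ be uniformly bounded, with $w_j\to w$ a.e.\ and
$\int_Ug_{w_j}^p\,d\mu\to0$. Then $w$ is a.e.\ constant in some ball around
each point of $U$. If $U=X$, then $w$ is a.e.\ constant in $X$.

For any $w\in\Nploc(U)$ whose range is a finite subset of $\R$, these
conclusions hold with q.e.\ in place of a.e.
\end{lem}

\begin{proof}
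Apply \eqref{eq-PI} to $w_j$ on a small ball $B$ around $x\in U$, with
$\lambda B\subset U$. By dominated convergence, $w$ equals a constant $c(x)$
a.e.\ in $B$. As balls have positive measure, $c$ is locally constant. If
$U=X$, then $c$ is constant by connectedness, and $w=c$ a.e.\ since $X$ is
Lindel\"of. In the last part, $g_w=0$ a.e.\ on each level set, so we can take
$w_j=w$. Equality a.e.\ then gives equality q.e.
\end{proof}

\section{A Liouville type lemma}\label{sect-Liouville}

\emph{The general assumptions of Section~\ref{sect-prelim} remain in force here
and below.}

\begin{deff}
A sequence of functions $h_j:X\to[0,\infty)$ in $\Nploc(X)$ is
\emph{negligible} if $h_j\to0$ a.e.\ and $\|g_{h_j}\|\to0$.
\end{deff}

Note that $U$ is not assumed to be connected in the next lemma.

\begin{lem}\label{lem-Liouville}
Let $u$ be a bounded quasiharmonic function in $U$. If there is a negligible
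sequence $\{h_j\}_{j=1}^\infty$ such that $(u-h_j)_+\in\Np_0(U)$ for all $j$,
then $u_+$ is constant in $U$.
\end{lem}

\begin{proof}
Let $w_j=(u-h_j)_+$, extended by zero to $X$, and let $A_j=\{w_j>0\}$. On $A_j$
we have $u-w_j=h_j$. So \eqref{eq-qmin} with $\phi=-w_j$ gives
$\|g_u\chi_{A_j}\|\le Q^{1/p}\|g_{h_j}\|$, where $Q$ is the constant of $u$.
Hence
\[
\|g_{w_j}\|\le\|g_u\chi_{A_j}\|+\|g_{h_j}\|\le(Q^{1/p}+1)\|g_{h_j}\|\to0.
\]
Also $0\le w_j\le\sup_U|u|$ and $w_j\to u_+\chi_U$ a.e. By Lemma~\ref{lem-PI},
$u_+\chi_U$ is a.e.\ constant in $X$. The claim follows since $u$ is
continuous.
\end{proof}

\section{Energy minimizing solutions of the Dirichlet problem}\label{sect-Dir}

In an unbounded set, the limit $u$ of a minimizing sequence $u_j$ need not
belong to $L^p(X)$. However, the functions $\min\{u,2u_j\}$ do, and we shall
see that they differ from $u$ by a negligible sequence.

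\begin{lem}\label{lem-Dir}
Let $f\in\Lipc(X)$ with $0\le f\le1$, and put
\[
\A=\{v\in\Np(X):v=f\text{ in }X\setm U\}.
\]
Then there are $u\in\Nploc(X)$ and a negligible sequence
$\{h_j\}_{j=1}^\infty$ such that $0\le u\le1$, $u$ is \p-harmonic in $U$, $u=f$
in $X\setm U$, and $u-h_j\in\A$ for all $j$.
\end{lem}

\begin{proof}
Choose $u_j\in\A$ with $\|g_{u_j}\|\to m:=\inf_{v\in\A}\|g_v\|$. After
truncation, $0\le u_j\le1$. Since $\frac12(u_j+u_k)\in\A$, we have
$\|\frac12(g_{u_j}+g_{u_k})\|\ge m$. By the uniform convexity of $L^p(X)$, the
functions $g_{u_j}$ therefore converge in $L^p(X)$ to some $g\ge0$ with
$\|g\|=m$. Pass to a subsequence as in (F1) and define, at every point of $X$,
\[
u=\liminf_{j\to\infty}u_j\quad\text{and}\quad h_j=(u-2u_j)_+.
\]
Then $0\le u\le1$ and $u=f$ in $X\setm U$. For \p-almost every curve $\gamma$,
with endpoints $x$ and $y$,
\[
|u(x)-u(y)|\le\limsup_{j\to\infty}|u_j(x)-u_j(y)|
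\le\lim_{j\to\infty}\int_\gamma g_{u_j}\,ds=\int_\gamma g\,ds.
\]
Thus $u\in\Nploc(X)$ and $g_u\le g$ a.e. The function $u-h_j=\min\{u,2u_j\}$
and its minimal \p-weak upper gradient lie in $L^p(X)$, and it equals
$\min\{f,2f\}=f$ outside $U$. So $u-h_j\in\A$.

For each $x\in X$ we have $h_j(x)=0$ for all large $j$. This is clear if
$u(x)=0$, while otherwise $\liminf_{j\to\infty}2u_j(x)=2u(x)>u(x)$. Moreover,
\[
g_{h_j}\le(g+2g_{u_j})\chi_{\{h_j>0\}}
\le3g\chi_{\{h_j>0\}}+2|g_{u_j}-g|\quad\text{a.e.}
\]
Dominated convergence gives $\|g_{h_j}\|\to0$, and so $\{h_j\}_{j=1}^\infty$ is
negligible.

Finally, let $\phi\in\Np_0(U)$. Then $u-h_j+\phi\in\A$ and hence
\[
\|g_u\|\le m\le\|g_{u-h_j+\phi}\|\le\|g_{u+\phi}\|+\|g_{h_j}\|
\to\|g_{u+\phi}\|.
\]
These norms are finite and $g_u=g_{u+\phi}$ a.e.\ on $\{\phi=0\}$, so
\eqref{eq-qmin} holds with $Q=1$. By (F4), we can make $u$ \p-harmonic in $U$
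by changing it on a subset of $U$ of zero capacity. With the same $h_j$, this
preserves the other asserted properties.
\end{proof}

\section{Removability of compact sets and Theorem~\ref{thm-main}}
\label{sect-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $X$ is connected and $\emptyset\ne K\subsetneq\Om$, we have
\begin{equation}\label{eq-bdy}
\emptyset\ne\bdy K\subset\bdy G\subset\bdy K\cup(X\setm\Om).
\end{equation}
The implications (c)\imp(a)\imp(b) are immediate. If $G$ is the union of two
disjoint nonempty open sets, then the characteristic function of one of them is
\p-harmonic and nonconstant in $G$. So (c) does force $G$ to be connected.

\medskip

(d)\imp(c)
Let $u$ be bounded and $Q$-quasiharmonic in $G$. By (iii), we may assume that
$u(y)\to0$ as $G\ni y\to x_0$, and that $|u|\le1$. Using (i) for $\eta_j$, and
(ii) and (F2) for $\psi_j$, we find $\eta_j\in\Lipc(X)$ and $\psi_j\in\Np(X)$
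with values in $[0,1]$ such that
\begin{alignat*}{2}
\eta_j&=1\text{ in }B(x_0,j), &\qquad \|g_{\eta_j}\|&<2^{-j},\\
\psi_j&=1\text{ in an open set containing }\bdy G\setm\{x_0\},
&\qquad \|\psi_j\|_{\Np(X)}&<2^{-j}.
\end{alignat*}
In particular $\psi_j\to0$ a.e., so the functions
\[
h_j=\frac1j+\psi_j+(1-\eta_j)
\]
form a negligible sequence. The three terms ensure, in turn, that $u\le h_j$ at
the points of $G$ which lie near $x_0$, near $\bdy G\setm\{x_0\}$, and outside
the compact support of $\eta_j$. Thus $(u-h_j)_+$ vanishes outside a compact
subset of $G$ and belongs to $\Np_0(G)$. By Lemma~\ref{lem-Liouville}, $u_+$ is
constant, and the limit at $x_0$ shows that $u_+\equiv0$. The same applies to
$-u$, and hence $u\equiv0$.

\medskip

(b)\imp(d)
Condition (iii) holds at every $x_0\in\bdy K$, since quasiharmonic extensions
are continuous in $\Om$.

For $f\in\Lipc(\Om)$ with $0\le f\le1$, let $u$ and $h_j$ be given by
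Lemma~\ref{lem-Dir} with $U=G$. We claim that there is a constant $c$,
depending on $f$, such that
\begin{equation}\label{eq-claim}
u=c\text{ in }G\quad\text{and}\quad u=f\text{ in }X\setm G.
\end{equation}
Indeed, by (b), $u|_G$ has a quasiharmonic extension $\ut$ to $\Om$. It is
bounded, being continuous on the compact set $K$. Now $\ut-u\in\Nploc(\Om)$
vanishes outside $K$, and $u-h_j\in\Np(X)$ vanishes outside $\Om$. Therefore
\[
\ut-h_j=(\ut-u)+(u-h_j)\in\Np_0(\Om).
\]
By Lemma~\ref{lem-Liouville}, $\ut_+$ is constant in $\Om$. As $u=\ut_+$ in
$G$, this proves~\eqref{eq-claim}. We now make two choices of $f$.

\smallskip

(i) Take $f=1$ on $K$. By \eqref{eq-claim}, $u$ has no values other than $0$,
$1$ and $c$, so it is q.e.\ constant in $X$ by Lemma~\ref{lem-PI}. Since
$\Cp(K)>0$, the constant is $1$. But $u=0$ outside $\Om$, and thus
\begin{equation}\label{eq-compl}
\Cp(X\setm\Om)=0.
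\end{equation}
By (F3), there are $v_j\in\Lipc(X)$ with $\|v_j-(u-h_j)\|_{\Np(X)}<2^{-j}$.
Then $v_j\to1$ a.e.\ and $\|g_{v_j}\|\to0$. Given a compact set $E\subset X$,
fix $\zeta\in\Lipc(X)$ with $\chi_E\le\zeta\le1$. The functions
$\eta_j=\max\{2v_j,\zeta\}\in\Lipc(X)$ are at least $1$ on $E$, and by
dominated convergence,
\[
\|g_{\eta_j}\|\le2\|g_{v_j}\|+\|g_\zeta\chi_{\{2v_j<1\}}\|\to0.
\]
This proves \eqref{eq-par}, which is~(i).

\smallskip

(ii) Let
\[
S=\{x\in\bdy K:\Cp(K\cap B(x,r))>0\text{ for all }r>0\}.
\]
The set $\bdy K\setm S$ is covered by countably many sets $K\cap B$ of zero
capacity, so $\Cp(\bdy K\setm S)=0$.

Suppose that $S$ contains two distinct points $x_1$ and $x_2$. This time take
$f=0$ near $x_1$ and $f=1$ near $x_2$. By \eqref{eq-claim}, the only values of
$u$ near $x_i$ are $c$ (in $G$) and $f(x_i)$ (outside $G$). Lemma~\ref{lem-PI}
shows that $u$ is q.e.\ constant in a small ball $B_i$ around $x_i$. Both
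$K\cap B_i$ and the nonempty open set $G\cap B_i$ have positive capacity. Hence
$f(x_i)=c$ for $i=1,2$, which is impossible.

So $S\subset\{x_0\}$ for some $x_0\in\bdy K$, and
$\Cp(\bdy K\setm\{x_0\})=0$. Together with \eqref{eq-bdy}
and~\eqref{eq-compl}, this gives~(ii).
\end{proof}

\end{document}
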